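\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\hypersetup{colorlinks=true,linkcolor=black}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{exam}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\BP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\oo}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\bir}{Bir}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Finite $p$-groups and rationality without boundedness of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J.~Xu proved that a rationally connected variety of dimension $n$ is rational if $(\Z/p\Z)^n$ acts on it faithfully and birationally for a prime $p$ larger than a constant $R(n)$. We give a short proof that uses neither the minimal model program, nor boundedness of Fano varieties, nor the structure theory of algebraic groups. It shows that $R(n)=(2n^2+n)^{2n}$ works.
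\end{abstract}

\tableofcontents

\section{Introduction}

For large primes $p$, the finite $p$-groups of birational automorphisms of a rationally connected variety $X$ resemble subgroups of a torus. Prokhorov and Shramov \cite[Theorem 1.10]{ps} deduced from boundedness of Fano varieties, later proved by Birkar \cite{b}, that such a group is abelian of rank at most $\dim X$. Xu \cite[Theorems 1.3 and 4.5]{x1} then showed that the maximal rank is attained only when $X$ is rational. We reprove his theorem in the following form, which contains both of his statements.

\begin{thm}[see Theorem \ref{main}]\label{intro}
Let $n\geq1$, let $p>R(n):=(2n^2+n)^{2n}$ be a prime, and let $k$ be a field of characteristic zero containing a primitive $p$-th root of unity. If $X$ is a rationally connected $k$-variety of dimension $n$ and $(\Z/p\Z)^n$ embeds in $\bir(X)$, then $X$ is $k$-rational.
\end{thm}

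The proof in \cite{x1} runs an equivariant minimal model program, bounds the Fano fibres by \cite{b}, and finds a split torus in their automorphism groups by means of a fixed point theorem, root data and Galois descent. Moraga \cite[Theorem 2]{m1} obtained a finer conclusion for varieties of Fano type, using in addition complements and the characterization of toric pairs by complexity. Neither argument gives an explicit constant (cf.\ \cite[\S8]{m2}). The bound on the rank alone is known for all $p>n+1$ without boundedness, by Xu's application \cite{x2} of a fixed point theorem of Haution.

None of these results is used below. Apart from basic algebraic geometry, we need only equivariant resolution of singularities and Kawamata--Viehweg vanishing, each of them once. Mori fibre spaces are replaced by the following fibration.

\begin{thm}[see Theorem \ref{fibration}]\label{introfib}
Let $X$ be a uniruled variety of dimension $n$ in characteristic zero, and let $G\subset\bir(X)$ be finite. Then $X$ has a birational model $Y\subset\BP^N$ on which $G$ acts linearly, with a $G$-equivariant rational fibration whose generic fibre has positive dimension and degree at most $(2n^2+n)^n$.
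\end{thm}

\noindent\emph{Sketch of ideas.} As in \cite{x1}, we divide the group between the base and the generic fibre of a fibration, and argue by induction. The point is that the fibre does not have to be Fano, or even uniruled. A bound on its degree is enough, and this is much easier to arrange.

Call a curve short at a point if its degree is at most $2n+1$ times its multiplicity there. If a projective model has no short curve at a generic point, its adjoint system $|K+H|$ gives a new model on which the moving rational curves have smaller degree. This cannot go on forever, so some model is covered by short curves (Section \ref{models}). These curves generate a fibration, and differentiating a very singular hypersurface section bounds the degree of its fibres (Section \ref{fibrations}). Finally, a diagonal action of maximal rank on a variety of degree less than $\sqrt p$ forces binomial relations among the coordinates, and rationality follows (Section \ref{rational}).

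The tools have well-known origins. Termination of adjunction goes back to Castelnuovo and Enriques, and the criterion for $|K+H|$ to separate points is Demailly's \cite{d}. The differentiation argument is that of Nadel \cite{nad} and Ein, K\"uchle and Lazarsfeld \cite{ekl}. Hwang and Keum \cite{hk}, and Nakamaye \cite{nak} for surfaces, used it to obtain fibrations from small Seshadri constants. Section \ref{fibrations} is a variant of their argument, proved in full because we need it equivariantly, for singular varieties and over non-closed fields. Our contribution is to combine these tools into Theorem \ref{introfib}, and to deduce rationality from it by the elementary Lemma \ref{monomial}.

\medskip
All fields have \emph{characteristic zero}. Varieties are geometrically integral, and uniruledness and rational connectedness are meant geometrically. We use two properties of rationally connected varieties: those of positive dimension are uniruled, and their images under dominant rational maps are rationally connected \cite[IV.3]{k1}.

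\medskip
\noindent\textbf{List of constants:}
$$
c=2n+1,\qquad D(n)=(cn)^n,\qquad R(n)=D(n)^2,\qquad R(0)=1.
$$

\section{Birational automorphisms on linear models}\label{models}

Weil's language of generic points lets us treat all ground fields at once. Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $k$. Points, curves and closed subsets are taken over $\Omega$ unless stated otherwise. Let $k'\subset\Omega$ be a finitely generated extension of $k$. A point $x$ of a $k'$-variety $Y$ is \emph{generic over $k'$} if it lies in no proper closed subset defined over $k'$. Evaluation at $x$ then identifies $k'(Y)$ with $k'(x)\subset\Omega$. The word \emph{generic} alone means generic over $k$. We recall three standard facts \cite{w}.

\begin{itemize}
\item[(W1)] The points of $Y$ generic over $k'$ are dense and form one orbit of $\aut(\Omega/k')$. The fixed field of this group is $k'$.
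\item[(W2)] A closed set $V\subset\BP^N_\Omega$ has a smallest field of definition $E\supset k$, which is finitely generated over $k$. For $\sigma\in\aut(\Omega/k)$, the corresponding field for $\sigma V$ is $\sigma E$, and $\sigma V=V$ if and only if $\sigma$ fixes $E$ pointwise.
\item[(W3)] Let $Y$ be a $k$-variety and $W$ an irreducible closed subset containing a generic point of $Y$. Then the points of $W$ generic over a field of definition of $W$ are generic in $Y$. In particular, the generic points of $Y$ lying on $W$ are dense in $W$.
\end{itemize}

The two substantial results that we quote are the following.

\begin{thm}\label{tools}
{\rm(1)} \cite[Chapter 3]{k2} A projective $k$-variety with an action of a finite group has an equivariant projective resolution of singularities over $k$.

{\rm(2)} \cite[Theorem 4.3.1]{l} If $L$ is a nef and big divisor on a smooth projective variety $V$, then $H^1(V,K_V+L)=0$.
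\end{thm}

In this section and the next, $X$ is a uniruled $k$-variety of dimension $n\geq1$, and $G\subset\bir(X)$ is any finite subgroup.

\begin{defn}
A \emph{linear model} of $X$ is a closed $k$-subvariety $Y\subset\BP^N$, stable under a linear action of $G$ on $k^{N+1}$, together with a $G$-equivariant birational map $X\dashrightarrow Y$ over $k$. An irreducible curve $C\subset Y$ is \emph{short at} a point $y\in C$ if
$$
\deg C\leq c\cdot\mult_yC,\qquad\text{where } c=2n+1.
$$
\end{defn}

Linear models exist: take a finite $G$-stable set of generators $f_1,\dots,f_N$ of $k(X)$ over $k$, and the closure of the image of $(1:f_1:\dots:f_N)$.

\begin{lem}\label{adjunction}
Some linear model of $X$ contains a curve that is short at a generic point.
\end{lem}

\begin{proof}
Since $X$ is uniruled, each linear model $Y$ contains a rational curve $C$ through a generic point. Choose the pair $(Y,C)$ with $\deg C$ minimal, and suppose that no curve on $Y$ is short at a generic point. Let $\widetilde Y\to Y$ be an equivariant resolution and $H$ the pull-back of the hyperplane class, which is nef and big. The resolution is an isomorphism near every generic point.

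Let $\rho\colon Y'\to\widetilde Y_\Omega$ be the blow-up of two distinct generic points $x,y$, with exceptional divisors $\Delta_x,\Delta_y$. As no curve is short at $x$, the divisor $\rho^*H-c\Delta_x$ is nef (check this on the blow-up of $x$ alone, and pull back). The same holds for $y$. Hence
$$
\rho^*H-n\Delta_x-n\Delta_y=\tfrac1c\,\rho^*H+\tfrac nc\,(\rho^*H-c\Delta_x)+\tfrac nc\,(\rho^*H-c\Delta_y)
$$
is nef and big. Since $K_{Y'}=\rho^*K_{\widetilde Y}+(n-1)(\Delta_x+\Delta_y)$, Theorem \ref{tools}(2) gives
$$
H^1\bigl(Y',\rho^*(K_{\widetilde Y}+H)-\Delta_x-\Delta_y\bigr)=0.
$$
So the map $\varphi$ given over $k$ by $|K_{\widetilde Y}+H|$ is defined at all generic points and separates them. In particular, any $\sigma\in\aut(\Omega/k)$ fixing $\varphi(x)$ fixes $x$. By (W1) we get $k(\varphi(x))=k(x)$, so $\varphi$ is birational onto its image. The group $G$ acts linearly on $H^0(\widetilde Y,K_{\widetilde Y}+H)$, so the closure $Y_1$ of this image is another linear model.

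Let $f\colon\BP^1\to\widetilde Y$ normalize the strict transform $\widetilde C$ of $C$. Since $\widetilde C$ contains a generic point, $f$ is the generic member of a dominant family of maps defined over $k$. By generic smoothness, $f^*T_{\widetilde Y}=\bigoplus\oo(a_i)$ is generically generated by global sections, so all $a_i\geq0$. As $df\neq0$, some $a_i\geq2$. Thus $K_{\widetilde Y}\cdot\widetilde C\leq-2$. Now $\varphi(\widetilde C)$ is a rational curve through a generic point of $Y_1$, of degree at most
$$
(K_{\widetilde Y}+H)\cdot\widetilde C\leq\deg C-2.
$$
This contradicts the choice of $(Y,C)$.
\end{proof}

\section{Fibrations of bounded degree}\label{fibrations}

Fix a linear model $Y\subset\BP^N$ as in Lemma \ref{adjunction}. The short curve and its marked point are defined over a finitely generated extension of $k$. They therefore spread out to a family $\mathcal C\subset S\times Y$ and a dominant morphism $t\colon S\to Y$, where $S$ is an integral $k$-scheme of finite type. After shrinking $S$, both $t$ and $\mathcal C\to S$ are flat, and every geometric fibre $\mathcal C_s$ is an integral curve short at $t(s)$. Replace this family by the disjoint union of its $G$-translates, and put
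$$
\Gamma(y)=\bigcup_{t(s)=y}\mathcal C_s\qquad(y\in Y).
$$
This set is nonempty for generic $y$, and $\Gamma(\gamma y)=\gamma\Gamma(y)$ for $\gamma$ in $G$ or in $\aut(\Omega/k)$.

\begin{defn}
A closed set $V\subset Y$ is \emph{saturated} if $\Gamma(y)\subset V$ for all $y\in V$. Intersections of saturated sets are saturated, so each point $y$ lies in a smallest saturated set $M(y)$.
\end{defn}

\begin{lem}\label{component}
Let $W$ be an irreducible component of a closed set $V\subset Y$. If $\Gamma(y)\subset V$ for all $y$ in a dense subset of $W$, then $W$ is saturated.
\end{lem}

\begin{proof}
Remove from the dense subset the points on other components of $V$. For the remaining $y$ we have $\Gamma(y)\subset W$, because $\Gamma(y)$ is a union of irreducible curves through $y$. It remains to see that the condition $\Gamma(y)\subset W$ is closed in $y$. Let $a\colon\mathcal C\to S\to Y$ be the composite with $t$, and $b\colon\mathcal C\to Y$ the second projection. The condition fails exactly on $a(b^{-1}(Y\setminus W))$, which is open since $a$ is flat.
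\end{proof}

Fix a generic point $x\in Y$ and identify $k(Y)$ with $k(x)$. Let $M=M(x)$, let $e=\dim M$, and let $E$ be the smallest field of definition of $M$ containing $k$. We first show that $M$ is the generic fibre of an equivariant fibration.

\begin{lem}\label{field}
The set $M$ is irreducible and $e\geq1$. The field $E$ is a $G$-stable subfield of $k(x)$. Every generic point of $Y$ lying on $M$ is generic in $M$ over $E$; in particular $E(M)=E(x)=k(Y)$.
\end{lem}

\begin{proof}
A component of $M$ through $x$ is saturated by Lemma \ref{component}, so it equals $M$. It contains $\Gamma(x)$, so $e\geq1$. Note that $M(\gamma x)=\gamma M$ for $\gamma$ in $G$ or in $\aut(\Omega/k)$. Thus $\aut(\Omega/k(x))$ preserves $M$, and $E\subset k(x)$ by (W1) and (W2).

Let $y\in M$ be generic in $Y$, and write $y=\sigma x$ with $\sigma\in\aut(\Omega/k)$. Then $\sigma M=M(y)\subset M$. The dimensions agree, so $\sigma M=M$ and $\sigma$ fixes $E$ pointwise. Hence all such $y$ lie in one orbit of $\aut(\Omega/E)$. By (W3) one of them is generic in $M$ over $E$, so all of them are.

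Given $g\in G$, choose $\sigma\in\aut(\Omega/k)$ with $\sigma x=gx$. Then $\sigma$ restricts to $g^*$ on $k(x)$, and $\sigma M=gM$. Since $g$ is a projective transformation over $k$, the smallest field of definition of $gM$ is again $E$. Thus $g^*E=\sigma E=E$.
\end{proof}

\begin{lem}\label{degree}
We have $\deg M\leq(ce)^e$.
\end{lem}

\begin{proof}
Choose a standard affine chart of $\BP^N$ meeting $Y$; it contains all generic points of $Y$. Let $A$ be the coordinate ring over $E$ of $M$ in this chart, and $B=\Omega\otimes_EA$. Let $B_m\subset B$ consist of the restrictions of polynomials of degree at most $m$. A derivation $\partial$ of $\Omega$ over $E$ acts on $B$ as $\partial\otimes1$, that is, on coefficients, and so preserves $B_m$. By a \emph{derivative of order $j$} of $P\in B$ we mean the result of applying $j$ such derivations to $P$.

\smallskip
\emph{Claim: Let $y\in M$ be a generic point of $Y$. Then $\ord_yP>j$ if and only if all derivatives of $P$ of orders $0,\dots,j$ vanish at $y$.}

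\smallskip
Here $\ord_y$ is the order of vanishing on $M$, which is smooth at $y$ by Lemma \ref{field}. By the Leibniz rule, a derivation lowers $\ord_y$ by at most one. So it suffices to show that if $0<\ord_yP=s<\infty$, then some derivation lowers the order by exactly one. Take a transcendence basis $z_1,\dots,z_e\in A$ of $E(M)$ over $E$. As $y$ is generic over $E$, the functions $w_l=z_l-z_l(y)$ are local parameters at $y$, and the scalars $z_l(y)\in\Omega$ are algebraically independent over $E$. Choose derivations $\partial_i$ of $\Omega$ over $E$ with $\partial_i(z_l(y))=-\delta_{il}$, so that $\partial_iw_l=\delta_{il}$. Write $P\equiv F(w)$ modulo $\m_y^{s+1}$, with $F$ a nonzero form of degree $s$ over $\Omega$. Then $\partial_iP\equiv\partial F/\partial w_i$ modulo $\m_y^s$, and one of these partial derivatives is nonzero. The claim follows.

\smallskip
Suppose that $\deg M>(ce)^e$. As $m\to\infty$,
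$$
\dim_\Omega B_m\sim\deg M\cdot\frac{m^e}{e!},\qquad
\dim_\Omega B/\m_x^{cem+1}=\binom{cem+e}{e}\sim(ce)^e\,\frac{m^e}{e!}.
$$
So for large $m$ there is a nonzero $P\in B_m$ with $\ord_xP>cem$. For $0\leq i\leq e$, let $V_i$ be the closure in $M$ of the common zero set of the derivatives of $P$ of order at most $cim$. By the claim,
$$
x\in V_e\subset\dots\subset V_1\subset V_0\neq M.
$$

Let $i<e$ and let $y\in V_{i+1}$ be a generic point of $Y$. We show that $\Gamma(y)\subset V_i$. By the claim, $\ord_yP>c(i+1)m$. Hence any derivative $Q\in B_m$ of $P$ of order at most $cim$ has $\ord_yQ>cm$. Let $C$ be one of the curves making up $\Gamma(y)$; it lies in $M$, as $M$ is saturated. If $Q$ did not vanish on $C$, B\'ezout's theorem would give
$$
m\deg C\geq\ord_yQ\cdot\mult_yC>cm\cdot\mult_yC,
$$
whereas $C$ is short at $y$. Thus $\Gamma(y)\subset V_i$.

Choose irreducible components $W_i$ of $V_i$ with $x\in W_e\subset\dots\subset W_0$. These $e+1$ sets have dimensions between $0$ and $e-1$, so $W_{i+1}=W_i$ for some $i$. By (W3), the generic points $y$ of $Y$ on this set are dense in it, and they satisfy $\Gamma(y)\subset V_i$. By Lemma \ref{component}, $W_i$ is saturated. But $x\in W_i\subsetneq M$, contrary to the minimality of $M$.
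\end{proof}

\begin{thm}\label{fibration}
Let $X$ be a uniruled $k$-variety of dimension $n$ and $G\subset\bir(X)$ a finite subgroup. There are a linear model $Y\subset\BP^N$, a $k$-variety $Z$ with a birational action of $G$, and an equivariant dominant rational map $Y\dashrightarrow Z$ over $k$ with the following property. The closure of the generic fibre in $\BP^N_{k(Z)}$ is geometrically integral, of positive dimension, and of degree at most $D(n)=(2n^2+n)^n$.
\end{thm}

\begin{proof}
Take $Y$, $M$ and $E$ as above, and let $Z$ be a $k$-variety with function field $E\subset k(Y)$. The closure of the generic fibre is the smallest closed set defined over $E$ that contains $x$. By Lemma \ref{field} this set is $M$, and $E$ is $G$-stable. By Lemma \ref{degree}, $\deg M\leq(ce)^e\leq D(n)$.
\end{proof}

\section{Diagonal actions and rational varieties}\label{rational}

We first treat varieties of small degree. No hypothesis on their singularities or rational curves is needed.

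\begin{lem}\label{monomial}
Let $p>d^2$ be a prime and $E$ a field containing a primitive $p$-th root of unity. Let $M\subset\BP^N_E$ be a variety of dimension $e\geq1$ and degree $d$, lying in no coordinate hyperplane, and let $u_1,\dots,u_N\in E(M)$ be the affine coordinate functions. Suppose that $G\simeq(\Z/p\Z)^r$ acts faithfully on the field $E(M)$ over $E$, with every $u_i$ an eigenvector. Then $r\leq e$. If $r=e$, then $E(M)=E(t_1,\dots,t_e)$ for some Laurent monomials $t_1,\dots,t_e$ in the $u_i$.
\end{lem}

\begin{proof}
Any algebraically dependent subfamily of the $u_i$ satisfies a nonzero polynomial relation over $E$ of degree at most $d$. Indeed, a minimal dependent subfamily projects $M$ dominantly to a hypersurface, and linear projection does not increase the degree. By taking a nonzero eigencomponent of the relation, we may assume that all its monomials have the same character of $G$. It has at least two monomials, since the $u_i$ are nonzero.

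The action is faithful, so the characters of the $u_i$ span the character group $\widehat G\simeq\F_p^r$. Renumber so that those of $u_1,\dots,u_r$ form a basis. Distinct monomials in $u_1,\dots,u_r$ of degree at most $d<p$ then have distinct characters. Hence $u_1,\dots,u_r$ are algebraically independent, and $r\leq e$.

Let $r=e$ and $j>e$. Take a relation as above among $u_1,\dots,u_e,u_j$, and let $\alpha,\beta,\gamma\in\Z^{e+1}$ be exponents occurring in it. Modulo $p$, the vectors $\beta-\alpha$ and $\gamma-\alpha$ lie in the kernel of the surjection $\F_p^{e+1}\to\widehat G$ given by the characters, and this kernel is a line. So all their $2\times2$ minors are divisible by $p$. Up to sign, each minor is twice the area of a triangle contained in $\{(a,b):a,b\geq0,\ a+b\leq d\}$. Its absolute value is therefore at most $d^2<p$, and it vanishes.

Consequently all exponents of the relation lie in $\alpha+\Z w$ for some nonzero $w\in\Z^{e+1}$. Dividing by the monomial with exponent $\alpha$, we see that $u_1^{w_1}\cdots u_e^{w_e}u_j^{w_{e+1}}$ is algebraic over $E$. Since $M$ is geometrically integral, $E$ is algebraically closed in $E(M)$. Thus
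$$
u_1^{w_1}\cdots u_e^{w_e}u_j^{w_{e+1}}\in E^*,
$$
and $w_{e+1}\neq0$ because $u_1,\dots,u_e$ are algebraically independent.

It follows that the subgroup of $E(M)^*/E^*$ generated by $u_1,\dots,u_N$ has rank $e$. It is torsion-free, again because $E$ is algebraically closed in $E(M)$. Let $t_1,\dots,t_e$ be Laurent monomials representing a basis. Then every $u_i$ lies in $E(t_1,\dots,t_e)$.
\end{proof}

\begin{exam}
The hypothesis $p>d^2$ cannot be weakened to $p>d$. The Klein quartic $x^3y+y^3z+z^3x=0$ has genus $3$ and is preserved by $\mathrm{diag}(\zeta,\zeta^4,\zeta^2)$, where $\zeta$ is a primitive seventh root of unity.
\end{exam}

We can now prove Theorem \ref{intro}. The induction carries the bound on the rank along with it.

\begin{thm}\label{main}
Let $p>R(n)$ be a prime, $k$ a field containing a primitive $p$-th root of unity, and $X$ a rationally connected $k$-variety of dimension $n$. Let $G\subset\bir(X)$ be isomorphic to $(\Z/p\Z)^r$. Then $r\leq n$. If $r=n$, then $k(X)=k(t_1,\dots,t_n)$ for some eigenvectors $t_i$ of $G$; in particular $X$ is $k$-rational.
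\end{thm}

\begin{proof}
We use induction on $n$. For $n=0$ we have $k(X)=k$, and there is nothing to prove. For $n\geq1$ the variety $X$ is uniruled. Take $Y\subset\BP^N$ and $Y\dashrightarrow Z$ from Theorem \ref{fibration}, put $E=k(Z)$, and let $M\subset\BP^N_E$ be the closure of the generic fibre. Then $E(M)=k(X)$, $e=\dim M\geq1$, and $(\deg M)^2\leq R(n)<p$.

Diagonalize the action of $G$ on $k^{N+1}$, and discard the coordinates that vanish on $Y$. The affine coordinates $u_i\in E(M)$ are now nonzero eigenvectors of $G$. Let $G'$ be the kernel and $G''$ the image of the action of $G$ on $E$, and let $r'$ and $r''$ be their ranks, so that $r=r'+r''$.

Lemma \ref{monomial}, applied to $G'$ and $M$, gives $r'\leq e$. The variety $Z$ is rationally connected of dimension $n-e<n$, and $R(n-e)\leq R(n)$, so $r''\leq n-e$ by induction. Hence $r\leq n$.

If $r=n$, both inequalities are equalities. By Lemma \ref{monomial}, $k(X)=E(t_1,\dots,t_e)$, where the $t_i$ are Laurent monomials in the $u_j$ and hence eigenvectors of the whole group $G$. By induction, $E=k(t_{e+1},\dots,t_n)$ for eigenvectors $t_{e+1},\dots,t_n$ of $G''$, hence of $G$. Thus $k(X)=k(t_1,\dots,t_n)$.
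\end{proof}

\begin{rem}
When $r=n$, the functions $t_i$ identify $X$ birationally with $\mathbb G_m^n$, and $G$ with its $p$-torsion subgroup. So for $p$ and $k$ as in Theorem \ref{main}, all subgroups of $\bir(\BP^n_k)$ isomorphic to $(\Z/p\Z)^n$ are conjugate. Over algebraically closed fields, compare Beauville's theorem \cite{be} for $n=2$ and $p\geq5$, and \cite[Theorem 2]{m1} for actions on varieties of Fano type. We have not tried to optimize $R(n)$.
\end{rem}

\end{document}
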